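\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ew}{\mathbb{E}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\title{Exponential ergodicity of the two-dimensional Navier--Stokes equations with generic Poisson kicks in four Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

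\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We consider the Navier--Stokes equations on the two-dimensional torus, forced by a compound Poisson process that acts on as few as four Fourier modes. The solution is a piecewise-deterministic Markov process, and in any bounded time interval it receives only finitely many real random parameters. We prove that, for every viscosity and every jump rate, it is exponentially ergodic in the bounded-Lipschitz distance for an open and dense set of kick distributions. We also give an explicit condition on the small kicks under which exponential ergodicity holds for all viscosities and all rates at once. The proof rests on a coupling that moves the jump times, and on a comparison between the adjoint linearized equation at jump times and at typical times.
\end{abstract}

\section{Introduction}
A dissipative equation that is kicked at the arrival times of a Poisson process defines a piecewise-deterministic Markov process (PDMP) in the sense of Davis \cite{davis}. Together with white noise and periodic kicks, this is one of the standard ways of forcing the two-dimensional Navier--Stokes equations \cite{ks}. For each of these models, a central question is whether noise acting on a few large scales selects a unique statistical equilibrium, however small the viscosity is.

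Here we study this question for the vorticity equation on the torus,
\begin{equation}\label{e:ns}
\partial_t w=\nu\Delta w-\mathcal{K}w\cdot\nabla w+\sum_{k\geq 1}z_k\,\delta(t-\tau_k).
\end{equation}
The symbol $\mathcal{K}$ denotes the Biot--Savart operator, and the times $\tau_k$ form a Poisson process of rate $\lambda$. The kicks $z_k$ are independent and have a common law $\kappa$ on a finite-dimensional space $E$. One may take $E$ to be
$$E_0:=\operatorname{span}\{\cos x_1,\ \sin x_1,\ \cos(x_1+x_2),\ \sin(x_1+x_2)\}.$$

For white noise in $E_0$, unique ergodicity and exponential mixing at every viscosity are due to Hairer and Mattingly \cite{hm06,hm08}. Results of the same kind are known for bounded noise with infinitely many temporal modes \cite{kns} and for localized noise \cite{shi,lxz}. The closest work for jump noise is that of Peng, Zhai and Zhang \cite{pzz}. They prove uniqueness of the invariant measure, without a rate, for a subordinated Brownian motion in $E_0$ with \emph{infinitely many jumps in every time interval}. For compound Poisson forcing, polynomial mixing is known when the kicks act on all determining modes, whose number grows as $\nu\to0$; see \cite{ks}, and \cite{ner} for the Ginzburg--Landau equation. Degenerate Poisson noise is treated in \cite{nr}, but in finite dimension. We are not aware of an ergodicity theorem for \eqref{e:ns} in which $E$ does not depend on $\nu$.

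There is a structural reason for this gap. The proofs for degenerate noise use infinitely many noise directions in each unit of time to compensate for the instabilities of the flow. In \eqref{e:ns}, the derivative of $w(T)$ with respect to the noise has \emph{finite rank} for every $T$. When $\nu$ is small, the number of directions supplied per unit time is far below the number of determining modes.

Our aim is to overcome this obstacle for generic kick laws with an exponential moment. We prove that \eqref{e:ns} is exponentially ergodic in the following two situations.
\begin{itemize}
\item The numbers $\nu,\lambda>0$ are arbitrary, and for every proper subspace $E'$ of $E$,
$$\limsup_{\delta\to0}\ \log(1/\delta)\,\kappa(\{z\notin E':|z|\leq\delta\})=\infty$$
(Theorem \ref{thm:main}).
\item The numbers $\nu,\lambda>0$ are arbitrary, and $\kappa$ belongs to a set, depending on them, which is open in the weak topology and dense in total variation (Theorem \ref{thm:generic}).
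\end{itemize}
We do not prove the result for \emph{every} non-degenerate kick law. In particular, we cannot decide whether a prescribed Gaussian law belongs to the open set just mentioned.

The plan is modelled on the work of Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko \cite{chw} on PDMPs in Polish spaces, from which we take two ideas. The first is that the state just before a Poisson jump has the stationary law of the continuous-time process. The second, which goes back to \cite{hairer}, is to build a coupling from a contracting substochastic kernel whose missing mass is of the order of the distance. In \cite{chw} contraction is assumed, whereas here it has to be produced. We proceed as follows.
\begin{enumerate}[label=(\Roman*)]
\item\label{s:1} We use the jump times as controls. The obstructions to contraction are then the solutions of the adjoint linearized equation that satisfy one orthogonality relation at each jump. We call them \emph{silent}.
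\item\label{s:2} We show that a relation satisfied by silent solutions at the jump times holds at all times (Theorem \ref{thm:transfer}). A very small kick leaves the trajectory almost unchanged for a long time, so it tests the relation at a typical instant. On the other hand, volume contraction bounds the number of tests that can give new information.
\item\label{s:3} We show that contraction of the linearized flow modulo the controls, over a single time interval, yields a substochastic kernel of the required kind and hence exponential ergodicity (Theorem \ref{thm:coupling}).
\item\label{s:4} We combine step \ref{s:2} with a bracket computation to exclude silent solutions of exponential growth. This verifies the hypothesis of step \ref{s:3} (Proposition \ref{prop:contr}).
\end{enumerate}

Step \ref{s:2} is the main new ingredient; several others are borrowed. Varying the jump times is a familiar device in finite dimension \cite{kulik,bh,blmz}. Couplings obtained by transforming the noise appear in \cite{shi,kns}, and qualitative versions based on compactness appear in \cite{lll}. The weighted distance and the final iteration follow \cite{hm08,hms}. Volume contraction is classical in attractor theory \cite{cf}. The brackets are those of \cite{em,hm06}, and jumps are used to generate them in \cite{pzz}.

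Section \ref{sec:2} fixes the notation. Section \ref{sec:3} describes the model, collects pathwise estimates and carries out step \ref{s:1}. Sections \ref{sec:4} and \ref{sec:5} contain steps \ref{s:2} and \ref{s:3}. In Section \ref{sec:6} we state the main results and complete step \ref{s:4}.

\section{Preliminaries}\label{sec:2}
Let $H$ be the space of real, mean-zero, square integrable functions on $\rr^2/2\pi\mathbb{Z}^2$, with scalar product $\ip{\cdot,\cdot}$ and norm $\|\cdot\|$. We write $\|w\|_s:=\|(-\Delta)^{s/2}w\|$ for the norm of $H^s$. All trigonometric polynomials are taken to have mean zero. Put
$$B(v,w):=-\mathcal{K}v\cdot\nabla w,\qquad \tB(v,w):=B(v,w)+B(w,v),\qquad F(w):=\nu\Delta w+B(w,w).$$
We shall use the standard relations
\begin{equation}\label{e:B}
\ip{B(v,w),w}=0,\qquad \|B(v,w)\|\leq C\|v\|_1\|w\|_1,\qquad \|\mathcal{K}v\|_{L^4}\leq C\|v\|_{L^{4/3}}.
\end{equation}

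The equation $\partial_tw=F(w)$ generates a jointly continuous semiflow $S$ on $H$. Its trajectories are smooth for $t>0$ and satisfy $\frac{d}{dt}\|w\|^2=-2\nu\|w\|_1^2$. The map $S:(0,\infty)\times H\to H$ is of class $C^1$, and its derivative in the second variable is a compact operator. See \cite{cf}, \cite[Chapter 2]{ks} and \cite[Section 3.4]{henry}.

The bounded-Lipschitz (Fortet--Mourier) distance between probability measures on $H$ is
$$d_{FM}(\mu,\mu'):=\sup\left\{\left|\int f\,d\mu-\int f\,d\mu'\right|:\ 0\leq f\leq1,\ \operatorname{Lip}f\leq1\right\}.$$

\begin{df}
A Markov semigroup $\{P_t\}_{t\geq0}$ on $H$ is \emph{exponentially ergodic} if it has exactly one invariant probability measure $\mu_*$, and there are constants $C_*,\gamma>0$ such that
$$d_{FM}(\mu P_t,\mu_*)\leq C_*\left(1+\int\|x\|\,\mu(dx)\right)e^{-\gamma t}$$
for every probability measure $\mu$ and every $t\geq0$.
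\end{df}

Finally, we recall the Mecke formula \cite[Theorem 4.1]{lp}. If $\omega$ is a Poisson process with $\sigma$-finite intensity $m$, and $f\geq0$ is measurable, then
\begin{equation}\label{e:mecke}
\ew\sum_{p\in\omega}f(p,\omega)=\int\ew f(p,\omega+\delta_p)\,m(dp).
\end{equation}

\section{The model under study}\label{sec:3}
Fix $\nu,\lambda>0$ and a finite-dimensional space $E\supset E_0$ of trigonometric polynomials, with the norm $|z|:=\|z\|$. Throughout the paper, $\kappa$ is a probability measure on $E$ satisfying the following condition, for given $\eta>0$ and $A>1$:
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item\label{a1} $\int_E e^{\eta|z|}\,\kappa(dz)\leq A$.
\end{enumerate}
The set of all such laws is denoted by $\fK$. The letter $C$ stands for constants depending only on $\nu$ and $E$.

Let $\omega=\{(\tau_k,z_k)\}_{k\geq1}$ be a Poisson process on $(0,\infty)\times E$ with intensity $\lambda\,dt\,\kappa(dz)$, and set $\tau_0:=0$. The solution $w(t)=w(t;x,\omega)$ of \eqref{e:ns} with $w(0)=x$ is defined by
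$$w(t)=S(t-\tau_k,w(\tau_k))\ \text{ for }t\in[\tau_k,\tau_{k+1}),\qquad w(\tau_{k+1})=w(\tau_{k+1}-)+z_{k+1}.$$
Its transition semigroup $\{P_t\}_{t\geq0}$ is Feller. The shift $\theta_t$ sends $(x,\omega)$ to the pair formed by $w(t)$ and the kicks after time $t$, moved back by $t$.

The restriction of $\omega$ to $(0,T)$ is a point of
$$\Omega_T:=\bigsqcup_{N\geq0}\{0<\tau_1<\dots<\tau_N<T\}\times E^N.$$
Its law $\pr$ is $e^{-\lambda T}\lambda^N d\tau\,\kappa^{\otimes N}(dz)$ on the $N$th component. On each component, $w(T)$ is a $C^1$ function of $(x,\tau,z)$.

Let $J_{s,t}$ be the solution operator of the linearized equation $\partial_t\rho=\nu\Delta\rho+\tB(w,\rho)$. For $n\in\n$ we put
$$\Sigma_n:=\sum_{\tau_k\leq n}|z_k|,\qquad \Theta_n:=n+\|x\|+\Sigma_n,\qquad D(s,t):=\left(\int_s^t\|w(r)\|_1^2\,dr\right)^{1/2}.$$
It is important that the exponents in the next lemma are \emph{linear} in $\Theta_n$, since a compound Poisson process has no Gaussian moments.

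\begin{lem}\label{lem:est}
The following statements hold for all $x$, $\omega$ and $n\in\n$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{i1} We have $\|w(t)\|\leq e^{-\nu t}\|x\|+\sum_{\tau_k\leq t}e^{-\nu(t-\tau_k)}|z_k|$ and
$$\sum_{j=0}^{n-1}\big(\Theta_1\circ\theta_j+D(j,j+1)\big)\leq C\Theta_n.$$
\item\label{i2} $\|w(t)\|_1\leq C\Theta_n^5$ for $t\in[1/2,n]$.
\item\label{i3} Let $\rho(t)$ be either $J_{s,t}\xi$, or $w'(t)-w(t)$, where $w'$ is a solution with the same kicks as $w$ after time $s$. Then
$$\|\rho(t)\|^2+\nu\int_s^t\|\rho\|_1^2\,dr\leq
\begin{cases}e^{CD(s,t)}\|\rho(s)\|^2&\text{if }s\leq t\leq s+1,\\ e^{C\Theta_n}\|\rho(s)\|^2&\text{if }s\leq t\leq n.\end{cases}$$
\item\label{i4} $\|J_{0,1}\xi\|_1\leq e^{C\Theta_1}\|\xi\|$.
\item\label{i5} Let $w'$ and $J'$ correspond to $(x,\omega+\delta_{(t,z)})$, where $t\in[1,n]$ and $|z|\leq1$. Then
$$\|w'(s)-w(s)\|_1+\|J'_{s,n}-J_{s,n}\|\leq e^{C\Theta_n}|z|\quad\text{for }s\in[t,n].$$
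\end{enumerate}
\end{lem}

\begin{proof}
\ref{i1}: The first bound follows from the energy equality and the Poincar\'e inequality. It gives $\sum_{j<n}\Theta_1\circ\theta_j\leq C\Theta_n$. The quantity $(\|w(t)\|^2+2\nu D(j,t)^2)^{1/2}$ is constant between kicks and increases by at most $|z_k|$ at $\tau_k$. Hence $\sqrt{2\nu}\,D(j,j+1)\leq\Theta_1\circ\theta_j$.

\ref{i2}: Ladyzhenskaya's inequality gives $\|B(w,w)\|\leq C\|w\|\|w\|_1^{1/2}\|w\|_2^{1/2}$. Therefore $\frac{d}{dt}\|w\|_1\leq C\|w\|^4\|w\|_1$ between kicks. By \ref{i1}, $\|w\|\leq\Theta_n$ and $\int_0^n\|w\|_1dr\leq C\Theta_n$. Thus $\|w(t)\|_1\leq\|w(s)\|_1+C\Theta_n^5$ for $s\leq t\leq n$, and it remains to average over $s\in[0,1/2]$.

\ref{i3}: In both cases $\rho$ is continuous at the kicks and solves
$$\partial_t\rho=\nu\Delta\rho+B(v,\rho)+B(\rho,w),$$
with $v=w$ or $v=w'$. Diffusion and transport by a divergence-free field do not increase the $L^{4/3}$ norm. By H\"older's inequality and \eqref{e:B},
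$$\tfrac{d}{dt}\|\rho\|_{L^{4/3}}\leq\|\mathcal{K}\rho\|_{L^4}\|w\|_1\leq C\|w\|_1\|\rho\|_{L^{4/3}}.$$
Hence $\|\rho\|_{L^{4/3}}\leq Ce^{CD}\|\rho(s)\|$ on $[s,t]$, where $D=D(s,t)$ and $t\leq s+1$. Next,
$$|\ip{B(\rho,w),\rho}|\leq\|\mathcal{K}\rho\|_{L^4}\|w\|_1\|\rho\|_{L^4}\leq C\|\rho\|_{L^{4/3}}\|w\|_1\|\rho\|_1,$$
so that $\frac{d}{dt}\|\rho\|^2+\nu\|\rho\|_1^2\leq C\|w\|_1^2\|\rho\|_{L^{4/3}}^2$. Integration yields the factor $1+CD^2e^{CD}$, which is at most $e^{CD}$ for a larger $C$. The second bound follows by iteration and \ref{i1}.

\ref{i4} and \ref{i5}: By \eqref{e:B}, we have $\frac{d}{dt}\|\rho\|_1^2\leq C(\|v\|_1^2+\|w\|_1^2)\|\rho\|_1^2$. In both situations \ref{i2} applies to $v$ and $w$, and so
$$\|\rho(r')\|_1^2\leq\|\rho(r)\|_1^2+C\Theta_n^{10}\int_r^{r'}\|\rho\|_1^2\quad\text{for }1/2\leq r\leq r'\leq n,$$
as long as $\rho$ solves the equation on $[r,r']$. Take $n=r'=1$, average over $r\in[1/2,1]$ and use \ref{i3}; this gives \ref{i4}. The choice $r=t$, $\rho(t)=z$ gives the bound for $w'-w$ in \ref{i5}. Finally,
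$$(J'_{s,n}-J_{s,n})\xi=\int_s^nJ_{r,n}\tB\big(w'(r)-w(r),J'_{s,r}\xi\big)\,dr,$$
and the right-hand side is estimated by \eqref{e:B}, \ref{i3} and the Cauchy--Schwarz inequality.
\end{proof}

Put $K_0:=2\lambda A/(\nu\eta)$. Statement \ref{i1} implies that
\begin{equation}\label{e:lyap}
\ew\|w(t)\|\leq e^{-\nu t}\|x\|+K_0/2,\qquad \ew\,\Theta_n\leq\|x\|+(1+\lambda A/\eta)n.
\end{equation}
Time averages of $\ew\|w(t)\|_1$ are therefore bounded, and the Krylov--Bogoliubov argument produces an invariant probability measure. By \eqref{e:lyap} and \ref{i2}, every such measure has first moment at most $K_0/2$ and is carried by $H^1$.

We now turn to the controls. For $z\in E$, define
$$Y_z(w):=F(w+z)-F(w)=\nu\Delta z+B(z,z)+\tB(z,w).$$
The chain rule gives
\begin{equation}\label{e:shift}
\partial_xw(T)=J_{0,T},\qquad \partial_{\tau_k}w(T)=-J_{\tau_k,T}\,Y_{z_k}(w(\tau_k-)).
\end{equation}
Write $\mathcal{A}_T:=\partial_\tau w(T):\rr^N\to H$. The norm of the linearized flow modulo the controls is
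\begin{equation}\label{e:chi}
\chi_T(x,\omega):=\inf\{\|J_{0,T}+\mathcal{A}_TL\|:\ L:H\to\rr^N\text{ bounded and linear}\}.
\end{equation}
As an infimum of continuous functions, $\chi_T$ is upper semicontinuous on $H\times\Omega_T$.

An \emph{adjoint solution} on $[0,T]$, or on $[0,\infty)$, is a function $\varphi$ with $\varphi(s)=J_{s,t}^*\varphi(t)$ for $s\leq t$. Duhamel's formula, applied to $J_{s,t}g-g$ with a trigonometric polynomial $g$, gives
\begin{equation}\label{e:adj}
\ip{\varphi(s),g}-\ip{\varphi(t),g}=\int_s^t\ip{\varphi(r),\nu\Delta g+\tB(w(r),g)}dr.
\end{equation}
In particular, $\varphi$ is weakly continuous.

\begin{df}
An adjoint solution $\varphi$ is \emph{silent} if $\ip{\varphi(\tau_k),Y_{z_k}(w(\tau_k-))}=0$ for every $\tau_k$ in the interior of its domain.
\end{df}

By \eqref{e:shift}, a solution on $[0,T]$ is silent exactly when $\varphi(T)$ is orthogonal to the range of $\mathcal{A}_T$. If $\Pi$ is the orthogonal projection onto this finite-dimensional range, then $\chi_T=\|(I-\Pi)J_{0,T}\|$. Passing to the adjoint, we obtain
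\begin{equation}\label{e:dual}
\chi_T=\sup\{\|\varphi(0)\|:\ \varphi\text{ is silent on }[0,T],\ \|\varphi(T)\|\leq1\}.
\end{equation}

\section{Correspondence between jump times and typical times}\label{sec:4}
Fix $\Lambda\geq1$. For $T\in\n\cup\{\infty\}$, let $\cW_T=\cW_T(x,\omega)$ be the set of silent solutions up to time $T$ that satisfy $\|\varphi(t)\|\leq e^{\Lambda t}$ for all $t$. Put
$$r_T:=\sup_{\varphi\in\cW_T}\|\varphi(0)\|,\qquad N_T(g):=\sup_{\varphi\in\cW_T}|\ip{\varphi(0),g}|\quad(g\in H).$$
Note that $N_T$ is a seminorm and that $N_T(g)\leq\|g\|$.

\begin{lem}\label{lem:usc}
For $T\in\n$, the functions $r_T$ and $N_T(g)$ are upper semicontinuous on $H\times\Omega_T$. As $T\to\infty$, they decrease to $r_\infty$ and $N_\infty(g)$.
\end{lem}

\begin{proof}
Let $(x_i,\omega_i)\to(x,\omega)$ and $\varphi_i\in\cW_T(x_i,\omega_i)$. Along a subsequence, $\varphi_i(T)$ converges weakly to some $\psi$. If $t<T$ is not a jump time of $\omega$, the operators $J_{t,T}$ converge in norm to a compact operator. Hence $\varphi_i(t)\to\varphi(t):=J^*_{t,T}\psi$ strongly. The vectors \eqref{e:shift} also converge in norm, so $\varphi$ is silent. The growth bound passes to the limit for these $t$, and then for all $t$ by weak continuity. Thus $\varphi\in\cW_T(x,\omega)$, which proves the first claim.

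For the second claim, take $\varphi_T\in\cW_T$. A diagonal subsequence converges weakly at every integer time, hence strongly at every time, to an element of $\cW_\infty$.
\end{proof}

In the rest of this section, $x$ is independent of $\omega$ and is distributed according to an invariant probability measure $\mu$. The shifts $\theta_t$ then preserve the law of $(x,\omega)$.

By a \emph{field} we mean a map $Y:H^1\to H$ of the form $Y(w)=g+\tB(g',w)$, where $g$ and $g'$ are trigonometric polynomials. A polynomial $g$ is identified with a constant field. We call $Y$ \emph{null} if $N_\infty(Y(x))=0$ almost surely. Null fields form a vector space, and every null field satisfies, almost surely,
\begin{equation}\label{e:null}
\ip{\varphi(t),Y(w(t))}=\ip{\varphi(t),Y(w(t-))}=0\quad\text{for all }t>0,\ \varphi\in\cW_\infty.
\end{equation}
Indeed, $e^{-\Lambda t}\varphi(t+\cdot)$ belongs to $\cW_\infty\circ\theta_t$, so stationarity gives the claim for rational $t$. It extends to all $t$, because $\varphi$ is weakly continuous and $w$ is c\`adl\`ag in $H^1$.

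A Borel set $\Gamma\subset E$ is called \emph{thin} if
$$\limsup_{\delta\to0}\ \log(1/\delta)\,\kappa(\Gamma\cap\{|z|\leq\delta\})<\infty.$$

The state just before a jump has law $\mu$, just like the state at a fixed time; this is the content of the correspondence in \cite[Theorem 4.1]{chw}. The set $\cW_\infty$, however, depends on the whole future, which the jump modifies. The next theorem shows that sufficiently small jumps still see its stationary behaviour.

\begin{thm}\label{thm:transfer}
Let $\cY$ be a finite-dimensional space of fields, and let $z\mapsto Y^z$ be a Borel map from $E$ to $\cY$. Suppose that, almost surely,
\begin{equation}\label{e:hyp}
\ip{\varphi(\tau_k),Y^{z_k}(w(\tau_k-))}=0\quad\text{for all }k\geq1,\ \varphi\in\cW_\infty.
\end{equation}
Then the set $\Gamma:=\{z\in E:\ Y^z\text{ is not null}\}$ is thin.
\end{thm}

\begin{proof}
We may assume that $\Gamma\neq\emptyset$. Write $\cY=\cY_0\oplus\cY_1$, where $\cY_0$ consists of the null fields in $\cY$, and choose a norm on $\cY_1$. For $z\in\Gamma$, let $\widehat{Y}^z$ be the $\cY_1$-component of $Y^z$, normalized to have norm one. By \eqref{e:null}, relation \eqref{e:hyp} holds with $\widehat{Y}^{z_k}$ in place of $Y^{z_k}$ whenever $z_k\in\Gamma$.

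The function $Y\mapsto\ew[1\wedge N_\infty(Y(x))]$ is continuous and positive on the unit sphere of $\cY_1$. Hence there is $c>0$ such that
\begin{equation}\label{e:c}
\pr\big(N_\infty(\widehat{Y}^z(x))>c\big)\geq c\quad\text{for all }z\in\Gamma.
\end{equation}
By \eqref{e:lyap}, we can choose $M$ so that $\pr(\Theta_{2n}>Mn)\leq c/2$ for all $n$.

Let $K$ be a large constant, to be fixed below, and put $\Gamma_n:=\Gamma\cap\{|z|\leq e^{-Kn}\}$. To each kick $p=(\tau,z)\in[1,n]\times\Gamma_n$ we attach the vector
$$g_p:=J_{\tau,2n}\widehat{Y}^z(w(\tau-)).$$
We call $p$ \emph{exposed} if there is $\psi\in H$ with $\|\psi\|\leq1$ such that
$$|\ip{g_p,\psi}|\geq e^{-3\Lambda n},\qquad |\ip{g_{p'},\psi}|\leq e^{-Kn/2}\quad\text{for all kicks }p'\in(\tau,n]\times\Gamma_n.$$
This is a Borel condition on the Gram matrix of the vectors $g_p$.

\medskip
\noindent\textbf{Step 1.} \emph{There is $r\in\n$ such that, for large $K$ and $n$, fewer than $r$ kicks are exposed whenever $\Theta_{2n}\leq(M+1)n$.}

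The $i$th singular value of the embedding $H^1\subset H$ is at most $Ci^{-1/2}$. By Lemma \ref{lem:est}\ref{i4}, the $r$th exterior power of $J_{j,j+1}$ therefore has norm at most $\exp(Cr\,\Theta_1\circ\theta_j)(r!)^{-1/2}$. Multiply these bounds over $n\leq j<2n$ and use Lemma \ref{lem:est}\ref{i1}--\ref{i3}. We obtain a constant $C_M$, independent of $r$ and $K$, such that for large $n$
$$\big\|{\textstyle\bigwedge^r}J_{n,2n}\big\|\leq e^{C_Mnr}(r!)^{-n/2},\qquad \|g_p\|+\big\|J_{\tau,n}\widehat{Y}^z(w(\tau-))\big\|\leq e^{C_Mn}.$$
Choose $r$ with $(r!)^{1/2}\geq e^{(2C_M+4\Lambda)r}$, and then require $K\geq2(C_M+4\Lambda)r$.

Suppose that $p_1,\dots,p_r$ are exposed kicks, listed in chronological order, with corresponding vectors $\psi_1,\dots,\psi_r$. Let $\mathcal{M}$ be the matrix with entries $\mathcal{M}_{ij}=\ip{g_{p_j},\psi_i}$. The bounds above give
$$|\det\mathcal{M}|\leq\|g_{p_1}\wedge\dots\wedge g_{p_r}\|\leq e^{2C_Mnr}(r!)^{-n/2}\leq e^{-4\Lambda nr}.$$
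On the other hand, every permutation other than the identity selects an entry with $j>i$. Hence
$$|\det\mathcal{M}|\geq e^{-3\Lambda nr}-r!\,e^{-Kn/2}e^{C_Mnr}\geq e^{-3\Lambda nr}-r!\,e^{-4\Lambda nr}.$$
For large $n$, these two estimates contradict each other.

\medskip
\noindent\textbf{Step 2.} \emph{Let $K$ and $n$ be large, and fix $(t,z)\in[1,n]\times\Gamma_n$. Almost surely on the event}
$$G_{t,z}:=\{\Theta_{2n}\leq Mn\}\cap\big\{N_\infty(\widehat{Y}^z(x))\circ\theta_t>c\big\},$$
\emph{the kick $(t,z)$ is exposed in the configuration $\omega+\delta_{(t,z)}$.}

On $G_{t,z}$ there is a silent solution $\varphi$ on $[t,\infty)$, for the original configuration $\omega$, such that
$$\|\varphi(s)\|\leq e^{\Lambda(s-t)},\qquad \big|\big\langle\varphi(t),\widehat{Y}^z(w(t))\big\rangle\big|>c.$$
Put $\psi:=e^{-2\Lambda n}\varphi(2n)$, so that $\|\psi\|\leq1$. Then
$$\big|\big\langle J_{t,2n}\widehat{Y}^z(w(t)),\psi\big\rangle\big|>ce^{-2\Lambda n}.$$
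Moreover, \eqref{e:hyp}, applied to the shifted process, shows that $\ip{g_{p'},\psi}=0$ for all kicks $p'\in(t,n]\times\Gamma_n$.

Now insert the kick $(t,z)$. Almost surely $t$ is not a jump time of $\omega$, so the state just before the new kick is $w(t)$. By Lemma \ref{lem:est}\ref{i2}, \ref{i3} and \ref{i5}, each of the above scalar products changes by at most $e^{C'_Mn}|z|$, where $C'_M$ does not depend on $K$. For $K\geq2C_M'+6\Lambda$, this change is at most $e^{-Kn/2}\leq e^{-3\Lambda n}$. Since $ce^{-2\Lambda n}\geq2e^{-3\Lambda n}$ for large $n$, the claim follows.

\medskip
\noindent\textbf{Step 3.} Fix $K$ as required in Steps 1 and 2. By \eqref{e:c} and stationarity, $\pr(G_{t,z})\geq c/2$. On $G_{t,z}$, the enlarged configuration satisfies $\Theta_{2n}\leq(M+1)n$. Apply \eqref{e:mecke} to the number of exposed kicks on the event $\{\Theta_{2n}\leq(M+1)n\}$. For large $n$ we get
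$$r\geq\lambda\int_1^n\int_{\Gamma_n}\pr(G_{t,z})\,\kappa(dz)\,dt\geq\frac{\lambda c}{2}(n-1)\,\kappa(\Gamma_n).$$
Thus $n\,\kappa(\Gamma\cap\{|z|\leq e^{-Kn}\})$ is bounded. By monotonicity in $\delta$, the set $\Gamma$ is thin.
\end{proof}

\section{A coupling argument based on moving the jump times}\label{sec:5}
We show in this section that one estimate on $\chi_T$, for a single $T$, implies exponential ergodicity. We start with the construction of the substochastic kernel.

\begin{lem}\label{lem:Q}
Let $\mathcal{C}\subset H$ be compact, and let $T,a,\varepsilon>0$ satisfy $\pr(\chi_T(x,\cdot)\geq a)<\varepsilon$ for all $x\in\mathcal{C}$. Then there are $\delta_0,l>0$ with the following property. For $x\in\mathcal{C}$ and $\|x-y\|\leq\delta_0$, there is a measure $Q=Q^1+Q^2$ on $\Omega_T^2$, depending measurably on $(x,y)$, such that both marginals of $Q$ are dominated by $\pr$ and
\begin{enumerate}[label=\textnormal{(\alph*)}]
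\item $\|w(T;x,\omega)-w(T;y,\omega')\|\leq a\|x-y\|$ for $Q^1$-almost all $(\omega,\omega')$;
\item $Q^2$ is carried by the diagonal and has mass at most $2\varepsilon$;
\item $Q(\Omega_T^2)\geq1-l\|x-y\|$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, it suffices to treat $x$ in a small ball around a given $x_0\in\mathcal{C}$. If $\chi_T(x_0,\omega_0)<a$, then $\|J_{0,T}+\mathcal{A}_TL\|<a$ at $(x_0,\omega_0)$ for some $L$. By continuity, the same inequality holds on the product of a ball around $x_0$ and a neighbourhood $I\times Z$ of $\omega_0$. Here $I$ is a box of jump times and $Z\subset E^N$ is open.

Finitely many of these neighbourhoods cover a set of probability at least $1-2\varepsilon$. Split their union into finitely many disjoint sets $O_i=I_i\times Z_i$, where $I_i$ is a box and $Z_i$ is Borel, so that each $O_i$ lies in one of the neighbourhoods. Let $L_i$ be the corresponding operator. Let $x$ and $y$ lie in the smallest of the balls, and define
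$$\sigma(\tau,z):=(\tau+L_i(y-x),z)\quad\text{on}\quad O_i':=\{(\tau,z)\in O_i:\ \tau+L_i(y-x)\in I_i\}.$$
The map $\sigma$ sends $O_i'$ injectively into $O_i$ and preserves $\pr$, because the jump times have a constant density. Since $I_i$ is a box, $\pr(O_i\setminus O_i')\leq l_i\|x-y\|$ for a constant $l_i$.

Let $Q^1$ be the image of $\pr$ restricted to $\bigcup_iO_i'$ under $\omega\mapsto(\omega,\sigma(\omega))$. Let $Q^2$ be the image of $\pr$ restricted to the complement of $\bigcup_iO_i$ under $\omega\mapsto(\omega,\omega)$. The domination of the marginals and properties (b) and (c) are then clear. For (a), differentiate $w(T)$ along the segment from $(x,\omega)$ to $(y,\sigma(\omega))$. The derivative is $(J_{0,T}+\mathcal{A}_TL_i)(y-x)$, and its norm is at most $a\|x-y\|$.
\end{proof}

As in \cite{chw}, we complete $Q$ to a coupling of two copies of $\omega$. If $Q_{(1)}$ and $Q_{(2)}$ are its marginals, we put
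\begin{equation}\label{e:QR}
\widehat{\pr}:=Q+R,\qquad R:=\frac{(\pr-Q_{(1)})\otimes(\pr-Q_{(2)})}{1-Q(\Omega_T^2)},
\end{equation}
with $R:=0$ when $Q$ has full mass.

Next we fix some constants. By Lemma \ref{lem:est}, there is $C_0\geq1$ such that, for all $T\in\n$,
\begin{equation}\label{e:C0}
\|w(T;x,\omega)-w(T;y,\omega)\|\leq e^{C_0\Theta_T}\|x-y\|,\qquad 1+\|w(T;x,\omega)\|_1\leq e^{C_0\Theta_T},
\end{equation}
where $\Theta_T$ refers to $(x,\omega)$. Put $b:=4C_0+2$ and $C_1:=2C_0+b$. For $x\in H^1$, define
$$W(x):=e^{b\|x\|}(1+\|x\|_1),\qquad U(x):=\|x\|+\log(1+\|x\|_1).$$
Let $T\geq T_*:=\max\{2C_1/\eta,\ \nu^{-1}\log2\}$ be an integer. Then $\|w(T)\|\leq\|x\|/2+\Sigma_T$, and hence
\begin{equation}\label{e:W}
e^{C_0\Theta_T}\,\frac{W(w(T))}{W(x)}\leq\zeta^Te^{-U(x)},\qquad\text{where }\zeta:=\exp\big(C_1(1+\Sigma_T/T)\big).
\end{equation}
By the exponential formula for Poisson processes, convexity and \ref{a1},
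\begin{equation}\label{e:zeta}
\ew\zeta^2=\exp\left(2C_1+\lambda T\int\big(e^{2C_1|z|/T}-1\big)\kappa(dz)\right)\leq K_1^2,\qquad K_1:=e^{C_1+C_1\lambda A/\eta}.
\end{equation}
Finally, put
$$M_*:=\log(4K_1),\qquad\varepsilon_*:=\frac{1}{32K_1^2},\qquad\mathcal{C}_T:=\{x\in H^1:\ U(x)\leq M_*T\}.$$
The set $\mathcal{C}_T$ is compact in $H$. None of these objects depends on the choice of $\kappa\in\fK$.

\begin{thm}\label{thm:coupling}
Suppose that \ref{a1} holds, together with the following condition:
\begin{enumerate}[label=\textnormal{(C)}]
\item\label{cC} there is an integer $T\geq T_*$ such that $\displaystyle\sup_{x\in\mathcal{C}_T}\pr\big(\chi_T(x,\cdot)\geq e^{-M_*T}\big)<\varepsilon_*$.
\end{enumerate}
Then $\{P_t\}_{t\geq0}$ is exponentially ergodic.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:Q} with $\mathcal{C}=\mathcal{C}_T$, $a=e^{-M_*T}$ and $\varepsilon=\varepsilon_*$. Put $\delta:=\min\{1,\delta_0,1/(4l)\}$ and
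$$d(x,y):=1\wedge\big(W(x)\|x-y\|/\delta\big)^{1/T},$$
with $d(x,y):=1$ for $x\notin H^1$. Then $1\wedge\|x-y\|\leq d(x,y)$. If $d(x,y)<1$, we also have $\|x-y\|\leq\delta\,d(x,y)$.

\medskip
\noindent\textbf{Step 1.} We define a coupling $(x',y')$ of the states at time $T$. If $x\in\mathcal{C}_T$ and $d(x,y)<1$, we use \eqref{e:QR}. Otherwise we use the same kicks in both copies. We claim that
\begin{equation}\label{e:contr}
\ew\,d(x',y')\leq\tfrac34\,d(x,y)\quad\text{whenever }d(x,y)<1.
\end{equation}
When the kicks coincide, \eqref{e:C0} and \eqref{e:W} give
$$d(x',y')\leq\zeta e^{-U(x)/T}d(x,y).$$
For $x\notin\mathcal{C}_T$, this proves \eqref{e:contr}, since $K_1e^{-M_*}=1/4$.

For $x\in\mathcal{C}_T$, we estimate the three parts of $\widehat{\pr}$ separately. Under $Q^1$, property (a) and \eqref{e:W} give $d(x',y')\leq e^{-M_*}\zeta\,d(x,y)$, which contributes at most $d(x,y)/4$. By the Cauchy--Schwarz inequality and \eqref{e:zeta}, the contribution of $Q^2$ is at most $K_1\sqrt{2\varepsilon_*}\,d(x,y)=d(x,y)/4$. The mass of $R$ is at most $l\|x-y\|\leq d(x,y)/4$. This proves \eqref{e:contr}.

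\medskip
\noindent\textbf{Step 2.} Write $Z:=\|x\|+\|y\|$. Suppose that $Z\leq4K_0$ and that no kick occurs up to time $mT$. The two states at that time are within distance $4K_0e^{-\nu mT}$ of each other. For large $m$, Lemma \ref{lem:est}\ref{i2}, applied to the last unit of time, shows that $W$ is bounded at these states by a constant independent of $m$. We can therefore fix $m$ such that $d\leq1/2$ at time $mT$ for all such $x$ and $y$.

From now on, $(x',y')$ denotes the following coupling at time $mT$. If $d(x,y)<1$, we iterate the coupling of Step 1 $m$ times. If $d(x,y)=1$, we use the same kicks throughout. The coupling of Step 1 never increases $d$ in the mean, so \eqref{e:contr} remains true. With $\alpha:=\max\{3/4,\ 1-e^{-\lambda mT}/2\}$, we thus have
$$\ew\,d(x',y')\leq\alpha\,d(x,y)\quad\text{if }d(x,y)<1\text{ or }Z\leq4K_0.$$
In all cases, \eqref{e:lyap} gives $\ew Z'\leq Z/2+K_0$, where $Z':=\|x'\|+\|y'\|$.

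Choose $\beta\in(0,1]$ with $\alpha(1+\beta K_0)<1$, and put $\widetilde{d}:=\sqrt{d\,(1+\beta Z)}$. If $d(x,y)<1$ or $Z\leq4K_0$, the Cauchy--Schwarz inequality yields
$$\ew\,\widetilde{d}(x',y')\leq\sqrt{\alpha(1+\beta K_0)}\;\widetilde{d}(x,y).$$
In the remaining case, $d(x,y)=1$ and $Z>4K_0$, so that
$$\ew\,\widetilde{d}(x',y')\leq\sqrt{1+3\beta Z/4}\leq\sqrt{\frac{1+3\beta K_0}{1+4\beta K_0}}\;\widetilde{d}(x,y).$$
Hence $\ew\,\widetilde{d}(x',y')\leq q\,\widetilde{d}(x,y)$ for all $x,y$, with a constant $q<1$.

\medskip
\noindent\textbf{Step 3.} Write $t=s+nmT$ with $0\leq s<mT$. Use the same kicks on $[0,s]$, and then apply the coupling of Step 2 $n$ times. Since $1\wedge\|x-y\|\leq\widetilde{d}\leq1+Z$, inequality \eqref{e:lyap} gives
$$d_{FM}(\delta_xP_t,\delta_yP_t)\leq q^n(1+K_0+\|x\|+\|y\|).$$
Invariant probability measures exist and have a finite first moment. Integrating the last inequality in $x$ and $y$ proves both uniqueness and the required rate.
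\end{proof}

\section{Sufficient conditions for exponential ergodicity}\label{sec:6}
It remains to verify \ref{cC}. For this we use the following assumption on the small kicks:
\begin{enumerate}[label=\textnormal{(A\arabic*)},start=2]
\item\label{a2} for every proper subspace $E'$ of $E$, the set $E\setminus E'$ is not thin.
\end{enumerate}
It involves neither $\nu$ nor $\lambda$, and it does not require $\kappa$ to have a density.

\begin{ex}\label{ex}
Let $z=\varrho\,e^{-1/\upsilon^2}\xi$, where $\varrho>0$, $\upsilon$ is uniform on $(0,1)$, and $\xi$ is independent of $\upsilon$ and uniform on the unit sphere of $E$. The law of $z$ has a density, and it gives mass $(\log(\varrho/\delta))^{-1/2}$ to the ball of small radius $\delta$. So \ref{a2} holds.

It also holds for kicks $\pm e^{-j}f_i$, $j\in\n$, taken with probabilities proportional to $j^{-3/2}$, where $\{f_i\}$ is a basis of $E$. Finally, if $\kappa_*$ satisfies \ref{a2}, then so does $(1-s)\kappa+s\kappa_*$, for every law $\kappa$ and every $s\in(0,1]$.
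\end{ex}

\subsection{The main result}
The following proposition is proved in Section \ref{sec:proof}.

\begin{prop}\label{prop:contr}
Suppose that \ref{a1} and \ref{a2} hold. Then, for all $M,\varepsilon>0$, there is $T_0$ such that
$$\pr\big(\chi_T(x,\cdot)\geq e^{-MT}\big)\leq\varepsilon\quad\text{for all integers }T\geq T_0\text{ and all }\|x\|\leq MT.$$
\end{prop}

With $M=M_*$ and $\varepsilon=\varepsilon_*/2$, this gives condition \ref{cC}. Theorem \ref{thm:coupling} then yields our main result.

\begin{thm}\label{thm:main}
Let $E\supset E_0$ be a finite-dimensional space of trigonometric polynomials, and let $\kappa$ satisfy \ref{a1} and \ref{a2}. Then, for every viscosity $\nu>0$ and every rate $\lambda>0$, the transition semigroup of \eqref{e:ns} is exponentially ergodic.
\end{thm}

\begin{rem}
By \cite[Theorem 4.1]{chw}, applied with a single semiflow, invariant probability measures of the process correspond bijectively to those of the post-jump chain $\{w(\tau_k)\}_k$. Whenever the process is exponentially ergodic, this chain therefore has exactly one invariant probability measure, namely the convolution $\mu_**\kappa$.
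\end{rem}

\subsection{Generic kick laws}
Condition \ref{cC} concerns a bounded time interval, so it survives small perturbations of $\kappa$.

\begin{thm}\label{thm:generic}
For all $\nu,\lambda>0$, there is a set $\mathfrak{U}\subset\fK$ such that $\{P_t\}_{t\geq0}$ is exponentially ergodic for every $\kappa\in\mathfrak{U}$. This set is open in $\fK$ for the weak topology and dense in $\fK$ for the total variation distance.
\end{thm}

\begin{proof}
Let $\mathfrak{U}$ be the set of all $\kappa\in\fK$ satisfying \ref{cC}. Exponential ergodicity holds on $\mathfrak{U}$ by Theorem \ref{thm:coupling}.

Fix $T$. The set $\{\chi_T\geq e^{-M_*T}\}$ is closed in $H\times\Omega_T$, and the law of $\omega$ on $\Omega_T$ depends weakly continuously on $\kappa$. By the portmanteau theorem, $\pr(\chi_T(x,\cdot)\geq e^{-M_*T})$ is upper semicontinuous in $(x,\kappa)$. Its supremum over the compact set $\mathcal{C}_T$ is then upper semicontinuous in $\kappa$. Hence $\mathfrak{U}$ is a union of weakly open sets.

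Let $\kappa_*$ be the first law in Example \ref{ex}, with $\varrho$ so small that $e^{\eta\varrho}<A$. For every $\kappa\in\fK$ and $s\in(0,1]$, the law $(1-s)\kappa+s\kappa_*$ satisfies \ref{a1} and \ref{a2}. By Proposition \ref{prop:contr} it belongs to $\mathfrak{U}$, which proves density.
\end{proof}

\begin{rem}
The mixtures used in this proof satisfy \ref{a1} with a strict inequality. They can be approximated within $\fK$ by truncation, followed by smoothing or discretization. Thus $\mathfrak{U}$ contains a weakly dense family of smooth, compactly supported densities, and a weakly dense family of finitely supported laws. At a fixed viscosity, the singular behaviour in \ref{a2} is therefore not necessary.
\end{rem}

\subsection{Proof of Proposition \ref{prop:contr}}\label{sec:proof}
We assume \ref{a1} and \ref{a2}, and we use the notation of Section \ref{sec:4} with an arbitrary $\Lambda\geq1$.

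\begin{lem}\label{lem:zero}
If $x$ is independent of $\omega$ and has an invariant law, then $r_\infty=0$ almost surely.
\end{lem}

\begin{proof}
We first record a consequence of Theorem \ref{thm:transfer}. Let $g$ be a trigonometric polynomial such that, almost surely,
\begin{equation}\label{e:br}
\big\langle\varphi(\tau_k),\tB(z_k,g)\big\rangle=0\quad\text{for all }k\geq1,\ \varphi\in\cW_\infty.
\end{equation}
The vectors $z\in E$ for which $\tB(z,g)$ is null form a subspace, and by the theorem its complement is thin. By \ref{a2}, the field $\tB(z,g)$ is then null for every $z\in E$.

By the definition of silent solutions, Theorem \ref{thm:transfer} applies to $Y^z=Y_z$. Hence $Y_g$ is null for all $g\in E$ outside a thin set. For such $g$, subtract the two identities \eqref{e:null} at $t=\tau_k$. Since
$$Y_g(w(\tau_k))-Y_g(w(\tau_k-))=\tB(z_k,g),$$
we obtain \eqref{e:br}. The vectors $g\in E$ for which all of $\tB(E,g)$ is null thus form a subspace with a thin complement. By \ref{a2}, every element of $\tB(E,E)$ is null.

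Next, let $g$ be any null trigonometric polynomial. By \eqref{e:null}, the left-hand side of \eqref{e:adj} vanishes for all $0<s<t$. The integrand in \eqref{e:adj} is c\`adl\`ag, so it vanishes too, and its jump at $\tau_k$ gives \eqref{e:br}. Consequently, the space $\mathcal{G}$ of null trigonometric polynomials contains $\tB(E_0,E_0)$ and is invariant under $\tB(z,\cdot)$ for every $z\in E_0$.

Let $\mathcal{Z}$ be the set of $k\in\mathbb{Z}^2\setminus\{0\}$ for which $e_k:=e^{ik\cdot x}$ lies in the complexification of $\mathcal{G}$. This set is symmetric. Up to a sign,
$$\tB(e_k,e_l)=(k_1l_2-k_2l_1)\big(|k|^{-2}-|l|^{-2}\big)e_{k+l}.$$
Hence $(2,1)\in\mathcal{Z}$, and from $k\in\mathcal{Z}$ we may pass
\begin{itemize}
\item to $k\pm(1,0)$, if $k_2\neq0$ and $|k|^2\neq1$;
\item to $k\pm(1,1)$, if $k_1\neq k_2$ and $|k|^2\neq2$.
\end{itemize}
From $(2,1)$ we reach $(1,1)$ and $(3,2)$, and from $(3,2)$ we reach all $k$ with $k_2\geq2$. We then reach $(j,1)$ from $(j+1,2)$ for $j\neq1$, and $(j,0)$ from $(j+1,1)$ for $j\geq1$. By symmetry, $\mathcal{Z}=\mathbb{Z}^2\setminus\{0\}$. Thus, almost surely, $\varphi(0)=0$ for every $\varphi\in\cW_\infty$.
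\end{proof}

Put $q_n(x):=\pr(r_n(x,\cdot)\geq e^{-\Lambda})$. By Lemma \ref{lem:usc} and Fatou's lemma, these functions are upper semicontinuous and decrease with $n$. By Lemma \ref{lem:zero}, $\int q_n\,d\mu\to0$ for every invariant probability measure $\mu$.

\begin{lem}\label{lem:avg}
For all $M,\varepsilon>0$, there are $n\in\n$ and $T_0$ such that
$$\frac1T\int_0^TP_tq_n(x)\,dt\leq\varepsilon\quad\text{for all integers }T\geq T_0\text{ and all }\|x\|\leq MT.$$
\end{lem}

\begin{proof}
Suppose not. Then there are integers $T_i\to\infty$ and points with $\|x_i\|\leq MT_i$ such that the measures
$$\mu_i:=\frac{1}{T_i}\int_0^{T_i}\delta_{x_i}P_t\,dt$$
satisfy $\int q_i\,d\mu_i>\varepsilon$. By Lemma \ref{lem:est}\ref{i1} and \eqref{e:lyap}, the integrals $\int\|x\|_1\,\mu_i(dx)$ are bounded. A subsequence of $(\mu_i)$ therefore converges weakly to a probability measure $\mu$, which is invariant by the Feller property. Along this subsequence, for every fixed $n$,
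$$\int q_n\,d\mu\geq\limsup_i\int q_n\,d\mu_i\geq\varepsilon.$$
This is a contradiction.
\end{proof}

We can now prove Proposition \ref{prop:contr}. Let $M,\varepsilon>0$ be given. By \eqref{e:lyap}, there is $M'$ such that $\pr(\Theta_T>M'T)\leq\varepsilon/2$ whenever $\|x\|\leq MT$.

For $s_0\in[0,1)$, the grid $s_0+\mathbb{Z}$ divides $[0,T]$ into cells of length at most one. Choose at most one subinterval $[s,t]$ in each cell. By Lemma \ref{lem:est}\ref{i1} and \ref{i3}, the product of the corresponding norms satisfies
\begin{equation}\label{e:cells}
\prod\|J_{s,t}\|\leq e^{C_2\Theta_T},
\end{equation}
where $C_2$ depends only on $\nu$ and $E$. We take $\Lambda:=2(M+C_2M')+1$. Let $n$ and $T_0$ be given by Lemma \ref{lem:avg} with $\varepsilon/8$ in place of $\varepsilon$, and increase $T_0$ so that $T_0\geq4(n+2)$.

Call a time $t$ \emph{bad} if $r_n\circ\theta_t\geq e^{-\Lambda}$, and \emph{good} otherwise. By the Markov property, $t$ is bad with probability $P_tq_n(x)$. Markov's inequality then shows that, with probability at least $1-\varepsilon$, we have $\Theta_T\leq M'T$ and the bad times in $[0,T]$ have Lebesgue measure at most $T/4$. Fix such an $\omega$. By averaging, there is $s_0\in[0,1)$ for which the grid $s_0+\mathbb{Z}$ has at most $T/4$ bad points in $[0,T]$.

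Let $\varphi$ be silent on $[0,T]$, and let $t\leq T-n-1$ be a good grid point. Put
$$h:=\sup_{0\leq s\leq n}e^{-\Lambda s}\|\varphi(t+s)\|.$$
If $h>0$, then $\varphi(t+\cdot)/h$ belongs to $\cW_n\circ\theta_t$, and so $\|\varphi(t)\|<e^{-\Lambda}h$. Whether or not $h>0$, there is therefore $s\in[0,n]$ with $\|\varphi(t)\|\leq e^{-\Lambda(s+1)}\|\varphi(t+s)\|$. For the grid point $t':=t+\lfloor s\rfloor+1$, this gives
\begin{equation}\label{e:step}
\|\varphi(t)\|\leq e^{-\Lambda(t'-t)}\,\|J_{t+s,t'}\|\,\|\varphi(t')\|.
\end{equation}

Start at $s_0$ and move along the grid. At good points $t\leq T-n-1$, use \eqref{e:step}. On all other cells $[t,t']$ that are met, including the first and the last one, use $\|\varphi(t)\|\leq\|J_{t,t'}\|\,\|\varphi(t')\|$. The steps of type \eqref{e:step} have total length at least $T-T/4-n-2\geq T/2$, and each cell contributes at most one operator norm. By \eqref{e:cells},
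$$\|\varphi(0)\|\leq e^{-\Lambda T/2+C_2M'T}\|\varphi(T)\|=e^{-(M+1/2)T}\|\varphi(T)\|.$$
In view of \eqref{e:dual}, we have $\chi_T<e^{-MT}$ with probability at least $1-\varepsilon$. This proves Proposition \ref{prop:contr}, and with it Theorems \ref{thm:main} and \ref{thm:generic}.\qed

\begin{thebibliography}{99}\small
\bibitem{bh} Y.~Bakhtin and T.~Hurth. Invariant densities for dynamical systems with random switching. \emph{Nonlinearity} 25 (2012).
\bibitem{blmz} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A.~Zitt. Qualitative properties of certain piecewise deterministic Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 51 (2015).
\bibitem{cf} P.~Constantin and C.~Foias. \emph{Navier--Stokes Equations}. University of Chicago Press, 1988.
\bibitem{chw} D.~Czapla, K.~Horbacz and H.~Wojew\'odka-\'Sci\k{a}\.zko. Exponential ergodicity in the bounded-Lipschitz distance for a subclass of piecewise-deterministic Markov processes with random switching between flows. arXiv preprint, November 2020.
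\bibitem{davis} M.~H.~A.~Davis. Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models. \emph{J. Roy. Statist. Soc. B} 46 (1984).
\bibitem{em} W.~E and J.~C.~Mattingly. Ergodicity for the Navier--Stokes equation with degenerate random forcing: finite-dimensional approximation. \emph{Comm. Pure Appl. Math.} 54 (2001).
\bibitem{hairer} M.~Hairer. Exponential mixing properties of stochastic PDEs through asymptotic coupling. \emph{Probab. Theory Related Fields} 124 (2002).
\bibitem{hm06} M.~Hairer and J.~C.~Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.} 164 (2006).
\bibitem{hm08} M.~Hairer and J.~C.~Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36 (2008).
\bibitem{hms} M.~Hairer, J.~C.~Mattingly and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011).
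\bibitem{henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{kns} S.~Kuksin, V.~Nersesyan and A.~Shirikyan. Exponential mixing for a class of dissipative PDEs with bounded degenerate noise. \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{ks} S.~Kuksin and A.~Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.
\bibitem{kulik} A.~Kulik. Stochastic calculus of variations for general L\'evy processes and its applications to jump-type SDE's with non-degenerated drift. arXiv:math/0606427.
\bibitem{lp} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{lll} Z.~Lian, R.~Liu and K.~Lu. Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise. arXiv:2608.18075.
\bibitem{lxz} Z.~Liu, S.~Xiang and Z.~Zhang. Exponential mixing for the stochastic Navier--Stokes equation with localized noise. arXiv:2608.28964.
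\bibitem{ner} V.~Nersesyan. Polynomial mixing for the complex Ginzburg--Landau equation perturbed by a random force at random times. \emph{J. Evol. Equ.} 8 (2008).
\bibitem{nr} V.~Nersesyan and R.~Raqu\'epas. Exponential mixing under controllability conditions for SDEs driven by a degenerate Poisson noise. arXiv:1903.08089.
\bibitem{pzz} X.~Peng, J.~Zhai and T.~Zhang. Ergodicity for 2D Navier--Stokes equations with a degenerate pure jump noise. arXiv:2405.00414.
\bibitem{shi} A.~Shirikyan. Control and mixing for 2D Navier--Stokes equations with space-time localised noise. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).
\end{thebibliography}
\end{document}
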